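\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Supp}{Supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
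\title[Adjunction for one-dimensional centers]{On the Adjunction Formula for One-Dimensional Log Canonical Centers in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an adjunction formula for one-dimensional log canonical centers in every dimension, in every positive characteristic and for arbitrary rational coefficients. It differs from Kawamata's formula in that the canonical divisor of the center is multiplied by a log canonical threshold. On a $3$-fold the factor can be taken to be at least $1-\frac1p$, and it can be taken to be $1$ if the $3$-fold is KLT and the coefficients exceed $\frac2p$. Both bounds are optimal for every $p$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(X,\Delta)$ be a log canonical pair, $W$ a projective curve which is a log canonical center, and $C$ its normalization, of genus $g$. A divisor of discrepancy $-1$ with center $W$ gives a fibration over $C$. Let $c_Q$ be the log canonical threshold of its fiber over $Q\in C$ (Definition \ref{d-threshold}). In characteristic $0$, Kawamata's subadjunction \cite{Kaw97,Kaw98} expresses $(K_X+\Delta)|_C$ as the sum of $K_C$, the effective divisor $\sum(1-c_Q)Q$, and a nef moduli part.

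In characteristic $p$, Das and Hacon \cite{DH16} proved that $(K_X+\Delta)|_C\sim_\Q K_C+\Delta_C$ with $(C,\Delta_C)$ KLT. They assume that $X$ is a $\Q$-factorial KLT $3$-fold, that $W$ is minimal, and that $p>\max\{5,\frac2\delta\}$, where $\delta$ is the least positive element of the set $D(I)$ derived from the coefficient set $I$ of $\Delta$. We show that their formula is false without the bound $p>\frac2\delta$, and we find a formula which needs none of these hypotheses.

\begin{maintheorem}[Theorem \ref{main}]
Let $(X,\Delta)$ be an LC pair of any dimension in any characteristic $p>0$. With notation as above, put $c=\sup_Qc_Q$. Then $0\le c\le1$ and
\[(K_X+\Delta)\cdot W\ \ge\ c\,(2g-2)+\sum_{Q\in C}(c-c_Q).\]
In particular $(K_X+\Delta)\cdot W\ge-2$, and $(K_X+\Delta)\cdot W\ge0$ unless $W$ is rational.
\end{maintheorem}

Thus the moduli part is nef once $K_C$ is replaced by $cK_C$ (see Corollary \ref{four}). The proof uses neither the minimal model program nor resolution of singularities beyond surfaces, and there is no $F$-purity assumption. For $3$-folds we obtain a $\Q$-linear equivalence and determine how much can be lost.

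\begin{maintheorem}[Theorem \ref{three}]
If $\dim X=3$, then for every $p$ there are a rational number $0\le\lambda\le\frac1p$ and a KLT pair $(C,\Delta_C)$ such that
\[(K_X+\Delta)|_C\sim_\Q(1-\lambda)(K_C+\Delta_C).\]
One can take $\lambda=0$ if the components of $\Delta$ containing $W$ have coefficients greater than $\frac2p$, and either $p\ge5$ or $X$ is KLT.
\end{maintheorem}

Both theorems are sharp.

\begin{maintheorem}[Theorem \ref{examples}]
Let $q$ be a power of $p$ and $1\le m<q$. There is an LC pair $(X,\Delta)$, with $X$ smooth of dimension $2m+1$ and all coefficients equal to $\frac2q$, which has a smooth projective minimal LC center $W$ of genus at least $2$ such that $c_Q=1-\frac mq$ for all $Q$ and
\[(K_X+\Delta)|_W\sim_\Q\Big(1-\frac mq\Big)K_W.\]
\end{maintheorem}

The case $m=1$, $q=p$ shows that the bounds $\frac1p$ and $\frac2p$ are optimal. The case $m=q-1$ shows that $c$ has no positive lower bound independent of the dimension.

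The closest work after \cite{DH16} concerns fibrations. Extending \cite{CTX15}, Witaszek \cite{Wit21} proved a canonical bundle formula in relative dimension one, for $p>3$ (or $p>2$ and big boundary), which interpolates between the base and a purely inseparable cover of it. He also gave a counterexample to the usual canonical bundle formula. Case I of Theorem \ref{three} is a quantitative form of his argument. Benozzo \cite{Ben23} proved nefness of the moduli part over a curve when the general fiber is LC and $p>2$, assuming log resolutions and the minimal model program. For $F$-pure centers there is Schwede's $F$-adjunction \cite{Sch09,DS17}. The normality theorem of \cite{DH16} was extended in \cite{HW22,AP23}. We do not study normality here.

To prove the first theorem we filter the graded ring of an LC place by the degrees of line subbundles, and extract from this filtration a valuation of small log discrepancy. This is inspired by the use of Harder--Narasimhan filtrations in \cite{XZ20}. We leave open whether the moduli part is always semi-ample, and we prove that $c>0$ only for $\dim X\le4$.

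We work with quasi-projective varieties over an algebraically closed field $k$ of characteristic $p>0$, with the terminology of \cite{KM98}. The boundary $\Delta$ is an effective $\Q$-divisor. We abbreviate log canonical, Kawamata log terminal and divisorially log terminal to LC, KLT and DLT. We write sub-LC when negative coefficients are allowed. A divisor is $\Q$-effective if it is $\Q$-linearly equivalent to an effective one. Throughout, $q=p^e$ and $F$ is the absolute Frobenius.

\section{Properties of Log Discrepancies}
In this section we compute log discrepancies with the Cartier operator, and prove the approximation statement needed to pass from real valuations to divisorial ones.

Let $\K/k$ be a finitely generated field of transcendence degree $n$. Valuations are real valued and trivial on $k$, and they carry the topology of pointwise convergence. Let $T$ be the Cartier operator on $\omega_\K=\wedge^n\Omega_{\K/k}$. For $0\ne\eta\in\omega_\K$ put $\phi_\eta(f)=T(f\eta)/\eta$, so that $\phi_\eta(g^pf)=g\phi_\eta(f)$. If $y=(y_1,\dots,y_n)$ is a $p$-basis and $\eta=d\log y:=\bigwedge dy_i/y_i$, we write $\tau$ for $\phi_\eta$. Then
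\[\tau^e\Big(\sum_{0\le\alpha_i<q}f_\alpha^qy^\alpha\Big)=f_0.\]
Since $T$ preserves regular forms, the map $f\mapsto\tau^e(gf)$ preserves $\OO(U)$ for every normal affine model $U$ on which $g\,(d\log y)^{1-q}$ has no poles.

\begin{definition}
For a valuation $w$ of $\K$ let
\[A_w(\eta)=\tfrac1{p-1}\sup\{w(f):\phi_\eta(f)=1\}\in\R\cup\{\infty\}.\]
Then $A_w(g\eta)=A_w(\eta)+w(g)$. For $\theta=g\,\eta^{\otimes N}$ we put $A_w(\theta)=A_w(\eta)+w(g)/N$.
\end{definition}

This is Canton's definition \cite{Can17}, based on a formula of Cascini, Musta\c t\u a and Schwede. See also \cite{Tem16}. For each $e\ge1$, $A_w(\eta)$ is the least constant for which
\begin{equation}\label{norm}
q\,w(\phi_\eta^e f)\ge w(f)-(q-1)A_w(\eta)\qquad\text{for all }f\in\K^*.
\end{equation}
Indeed, the inequality follows by iteration from the case $e=1$. It is optimal because $\phi_\eta(f)=1$ implies $\phi_\eta^e(f^{(q-1)/(p-1)})=1$.

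Let $Z$ be a prime divisor on a normal model. Let $y$ consist of a uniformizer along $Z$ and lifts of a $p$-basis of $k(Z)$. Then
\begin{equation}\label{orth}
\ord_Z\Big(\sum_{0\le\alpha_i<q} f_\alpha^qy^\alpha\Big)=\min_\alpha\ord_Z(f_\alpha^qy^\alpha).
\end{equation}
So $A_{\ord_Z}(d\log y)=0$, and $A_{\ord_Z}(\theta)=1+\ord_Z(\theta)/N$ is the usual log discrepancy for the sub-boundary $-\frac1N\dv\theta$.

The next lemma uses the minimal pairs of \cite{APZ88}.

\begin{lemma}\label{line}
Let $\F=\K_0(x)$ with $x$ transcendental, and $\eta=\eta_0\wedge dx$ with $0\ne\eta_0\in\omega_{\K_0}$. Let $v$ be a valuation of $\F$ which is nontrivial on $\K_0$, with $A_v(\eta)<\infty$. Then $v$ is a limit of valuations $v'$ such that $v'=v$ on $\K_0$, the residue field of $v'$ is transcendental over that of $\K_0$, and $A_{v'}(\eta)\le A_v(\eta)$.
\end{lemma}

\begin{proof}
Extend $v$ to $\overline{\K_0}(x)$. Given a nonconstant $f\in\K_0[x]$, let $\rho_0$ be the maximum of $v(x-\beta)$ over its roots $\beta$. Choose $\rho\le\rho_0$ in the dense subgroup $v(\overline{\K_0}^{\,*})\subseteq\R$. Choose $\alpha\in\overline{\K_0}$ of least degree $l$ over $\K_0$ with $v(x-\alpha)\ge\rho$, and let $P$ be its minimal polynomial. Define
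\[v'\Big(\sum a_i(x-\alpha)^i\Big)=\min_i\,(v(a_i)+i\rho).\]
This valuation is residually transcendental, and $v'(x-\beta)=\min\{\rho,v(x-\beta)\}$ for all $\beta\in\overline{\K_0}$. Hence $v'\le v$ on polynomials, and $v(g)-v'(g)\le(\rho_0-\rho)\deg g$ for every factor $g$ of $f$. So these valuations approximate $v$.

If $\deg g<l$, every root $\beta$ of $g$ has $v(x-\beta)<\rho$. Therefore $v'(g)=v(g)=v(g(\alpha))$. For any $g\in\K_0[x]$, the remainder $g_0$ of $g$ modulo $P$ thus satisfies $v'(g_0)=v(g(\alpha))\ge v'(g)$. By repeated division we can write
\[g=\sum g_iP^{pi},\qquad \deg g_i<pl,\qquad v'(g_iP^{pi})\ge v'(g).\]
Now $\phi_\eta(ax^i)$ equals $\phi_{\eta_0}(a)x^{(i+1)/p-1}$ if $p\mid i+1$, and $0$ otherwise. Hence $\deg\phi_\eta(g_i)<l$, and
\[p\,v'(\phi_\eta g_i)=p\,v(\phi_\eta g_i)\ge v'(g_i)-(p-1)A_v(\eta).\]
Since $\phi_\eta(g)=\sum\phi_\eta(g_i)P^i$, we get $p\,v'(\phi_\eta g)\ge v'(g)-(p-1)A_v(\eta)$. This extends to $\F$ by using $p$-th powers as denominators.
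\end{proof}

\begin{lemma}\label{lift}
Let $\K/\F$ be finite separable and $0\ne\eta\in\omega_\F$. Let $w$ be a nontrivial valuation of $\K$ with $A_w(\eta)<a$, and $v=w|_\F$. Let $v_i\to v$ be a net of nontrivial valuations with $A_{v_i}(\eta)\le A_v(\eta)$. Then every neighborhood of $w$ contains an extension $w'$ of some $v_i$ with $A_{w'}(\eta)<a$.
\end{lemma}

\begin{proof}
We omit $\eta$ from the notation. The operator $\phi$ of $\K$ restricts to that of $\F$, so $A_v\le A_w<\infty$.

Let $v'$ be a nontrivial valuation of $\F$ with $A_{v'}<\infty$, and $w'$ an extension to $\K$. Let $\Tr_{w'}$ be the trace of the extension of completions, and put
\[\delta(w')=\inf_{f\ne0}\big(v'(\Tr_{w'}f)-w'(f)\big)\in[0,\infty).\]
We claim that
\begin{equation}\label{diff}
A_{w'}=A_{v'}+\delta(w').
\end{equation}
By \eqref{norm}, $\phi$ is continuous on $\F$. If $(e_j)$ is a basis of $\K/\F$, then so is $(e_j^p)$, and $\phi(\sum f_je_j^p)=\sum\phi(f_j)e_j$. Hence $\phi$ extends continuously to $\K\otimes_\F\widehat\F=\prod_{w'}\widehat\K_{w'}$ and commutes with the trace. It preserves each factor, because idempotents are their own $p$-th powers. By continuity, completion does not change the best constant in \eqref{norm}. Now compute the supremum of $w'(f)$ over those $f\in\widehat\K_{w'}$ with $\phi(\Tr_{w'}f)=\Tr_{w'}(\phi f)=1$, using the two factorizations. This gives
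\[(p-1)A_{v'}-\delta(w')=(p-1)A_{w'}-p\,\delta(w'),\]
which is \eqref{diff}.

In particular $\delta(w)<a-A_v$. By weak approximation there is $f\in\K^*$ such that
\[v(\Tr_{\K/\F}f)-w(f)<a-A_v,\]
and $w''(f)>v(\Tr_{\K/\F}f)$ for every other extension $w''$ of $v$. The global trace is the sum of the local ones. So each $v_i$ has an extension $w_i$ with
\[w_i(f)+\delta(w_i)\le v_i(\Tr_{\K/\F}f).\]
For each $g\in\K^*$ the numbers $w_i(g)$ are eventually bounded, by the Newton polygon of the minimal polynomial of $g$. By Tychonoff's theorem, a subnet of $(w_i)$ converges to an extension of $v$. The value of the limit on $f$ is at most $v(\Tr_{\K/\F}f)$, so the limit is $w$. Along this subnet, \eqref{diff} gives
\[\limsup A_{w_i}\le A_v+v(\Tr_{\K/\F}f)-w(f)<a.\qedhere\]
\end{proof}

\begin{proposition}\label{approx}
Let $0\ne\theta\in\omega_\K^{\otimes N}$ and let $w$ be a nontrivial valuation with $A_w(\theta)<a$. Then every neighborhood of $w$ contains a divisorial valuation $u$ with $A_u(\theta)<a$.
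\end{proposition}

\begin{proof}
We use descending induction on the transcendence degree $r$ of the residue field of $w$. If $r=n-1$, then $w$ is divisorial by Zariski's theorem (see \cite[2.45]{KM98}).

Suppose $r<n-1$. Choose $x_1,\dots,x_r$ of value $0$ with algebraically independent residues, and $x_{r+1}\neq0$ of positive value. We may assume that their differentials are linearly independent: if $dx_i$ is in the span of the earlier ones, add $f^pg$ to $x_i$, with $dg$ outside that span and $w(f)\gg0$. Complete them to a $p$-basis $x_1,\dots,x_n$.

Apply Lemmas \ref{line} and \ref{lift} to $\K_0=k(x_1,\dots,x_{n-1})$, $\F=\K_0(x_n)$ and $\eta=dx_1\wedge\dots\wedge dx_n$. The difference $A_u(\theta)-A_u(\eta)$ is given by a continuous function of $u$. So we obtain a nontrivial $w'$, arbitrarily close to $w$, with $A_{w'}(\theta)<a$ and with residue field of transcendence degree at least $r+1$. The induction hypothesis applies to $w'$.
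\end{proof}

\section{Cartier Operators and Order Functions}
In this section we show that a filtration which is compatible with the Cartier operator gives a valuation of small log discrepancy.

\begin{definition}
An \emph{order function} on a $k$-algebra $R$ is a map $\chi:R\to\R\cup\{\infty\}$ with $\chi(0)=\infty$, $\chi(k^*)=0$,
\[\chi(s+s')\ge\min\{\chi(s),\chi(s')\}\quad\text{and}\quad\chi(ss')\ge\chi(s)+\chi(s').\]
It is \emph{radical} if $\chi(s^l)=l\chi(s)$ for all $l\ge1$. The limit $\hat\chi(s)=\lim\chi(s^l)/l$ is a radical order function, and $\hat\chi\ge\chi$.
\end{definition}

The proof below combines a test element argument from tight closure theory with Berkovich's construction of multiplicative seminorms \cite[1.2.1]{Ber90}.

\begin{proposition}\label{key}
Let $R$ be a $k$-domain with fraction field $\K$, let $y$ be a $p$-basis of $\K$, and let $h,b\in\K^*$ and $N\ge1$. Put
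\[\psi_e(s)=\tau^e(h^jbs),\qquad j=\lfloor(q-1)/N\rfloor,\]
and assume that $\psi_e(R)\subseteq R$ for all $e\ge1$. Let $\chi$ be an order function on $R$ with $\hat\chi(s)<\infty$ for $s\ne0$. Assume that there are real numbers $a,\Lambda$ such that, for all $s\in R$ and $e\ge1$,
\begin{align}
\chi(\psi_es)&\ge\chi(s)/q-\Lambda,\label{coarse}\\
\hat\chi(\psi_es)&\ge\chi(s)/q-a-\Lambda/q.\label{fine}
\end{align}
Then $\K$ has a valuation $w$ with $w\ge\chi$ on $R$ and $A_w\big(h^{-1}(d\log y)^{N}\big)\le a$.
\end{proposition}

\begin{proof}
Choose $0\ne s_0\in R$ such that $s_0g^{\pm1}\in R$ for each $g\in\{h,b,y_1,\dots,y_n\}$. The element
\[r_e=(s_0/h)^j(s_0/b)\,s_0^{q-1-j}\]
is a product of $q$ factors from a fixed finite subset of $R$, so $\chi(r_e)/q$ is bounded below. We have $\psi_e(r_es^q)=s_0s$. Letting $e\to\infty$ in \eqref{coarse} shows that $\chi(s_0s)-\hat\chi(s)$ is bounded below, independently of $s\ne0$. By \eqref{fine} there is therefore a constant $\Lambda'$ such that $\nu=\hat\chi$ satisfies
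\begin{equation}\label{stable}
\nu(\psi_e(s_0s))\ge\nu(s)/q-a-\Lambda'/q\qquad\text{for all }s,e.
\end{equation}

Consider the radical order functions $\nu\ge\hat\chi$ which satisfy \eqref{stable} and $\nu(s_0)=\hat\chi(s_0)$. The supremum of a chain of them is again one. By Zorn's lemma there is a maximal one, say $w$.

For $g\in R$ with $w(g)<\infty$, define the nondecreasing limit
\[w_g(s)=\lim_{l\to\infty}\big(w(g^ls)-l\,w(g)\big).\]
Then $w_g\ge w$ is a radical order function, and $w_g(gs)=w(g)+w_g(s)$. It satisfies \eqref{stable}, because $g^l\psi_e(s_0s)=\psi_e(s_0g^{ql}s)$. For $g=s_0$ we have $w_g(s_0)=w(s_0)$, so $w_g=w$ by maximality. Thus $w(s_0s)=w(s_0)+w(s)$ for all $s$. This implies $w_g(s_0)=w(s_0)$ for every $g$ of finite value, and so $w_g=w$ for every such $g$. Hence $w(gs)=w(g)+w(s)$ for all $g,s\in R$.

Extend $w$ to $R'=R[1/s_0]$, where \eqref{stable} still holds. The elements $h,b,s_0,y_i$ are units of $R'$. So the prime ideal $\mathfrak p=\{w=\infty\}$ is stable under every $\tau^e$. Suppose $\mathfrak p\ne0$. Since $\K$ is algebraic over $k(y)$, the ideal $\mathfrak p$ contains a nonzero Laurent polynomial in $y$. After multiplying by a monomial, its constant term is nonzero. Applying $\tau^e$ for $e\gg0$ gives a nonzero constant in $\mathfrak p$, a contradiction.

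Thus $w$ extends to a valuation of $\K$, and \eqref{stable} holds on $\K$. It says that
\[q\,w(\tau^ef)\ge w(f)-j\,w(h)-qa-w(bs_0)-\Lambda'\qquad\text{for all }f\in\K^*.\]
Use the optimality in \eqref{norm} and let $e\to\infty$. We get $A_w(d\log y)\le w(h)/N+a$.
\end{proof}

\section{Adjunction Formula}
In this section we prove the adjunction formula in arbitrary dimension.

Let $(X,\Delta)$ be an LC pair and $W$ a projective one-dimensional LC center, with normalization $C$ of genus $g$. Fix a projective birational morphism $\mu:Y\to X$, with $Y$ normal, and a prime divisor $E\subseteq Y$ of discrepancy $-1$ with $\mu(E)=W$. Let $S$ be the normalization of $E$ and $f:S\to C$ the induced morphism. The Poincar\'e residue defines a $\Q$-divisor $B$, not necessarily effective, with
\[K_S+B\sim_\Q f^*L,\qquad L=(K_X+\Delta)|_C.\]
The pair $(S,B)$ is sub-LC, and its LC centers map onto LC centers of $(X,\Delta)$. This is the easy direction of adjunction (see \cite[4.8]{Kol13}). It needs no resolution in higher dimension: a divisor over $S$ can be extracted by blowing up $Y$, and at its generic point the assertion concerns a surface.

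\begin{definition}[Thresholds]\label{d-threshold}
For $Q\in C$, let $c_Q$ be the supremum of the numbers $\gamma$ such that $(S,B+\gamma f^*Q)$ is sub-LC along some connected component of $f^{-1}(Q)$. Put $c=\sup_Qc_Q$.
\end{definition}

If $f$ has connected fibers, $c_Q$ is the usual log canonical threshold of the fiber.

\begin{theorem}\label{main}
We have $0\le c\le1$ and
\begin{equation}\label{ineq}
\deg L\ge c\,(2g-2)+\sum_{Q\in C}(c-c_Q).
\end{equation}
In particular the sum converges. The same statements hold when $S\to C$ is replaced by its Stein factorization.
\end{theorem}

\begin{proof}
In Steps 1--5 we replace $C$ by the Stein factorization. So $f$ has connected fibers and $C$ is finite over $W$.

Let $U\subseteq X$ be an affine open set on which $N(K_X+\Delta)\sim0$. Let $\Sigma\subseteq C$ be a finite set containing all points which do not map to $U$, and assume that
\[\kappa:=2g-2+|\Sigma|>0.\]
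Let $Q\in C\setminus\Sigma$. The main point is to prove
\begin{equation}\label{goal}
\deg L+\sum_{P\in\Sigma}c_P\ge\kappa\,c_Q.
\end{equation}

\textbf{Step 1:} \emph{The graded ring.}
Let $y=(\pi,x_1,\dots,x_{n-1})$ consist of a uniformizer along $E$ and lifts of a $p$-basis $\bar x$ of $k(S)$. Choose an $N$-canonical form $\sigma$ on $X$ whose divisor on $U$ is $-N\Delta$. Write $\sigma=h_0^{-1}(d\log y)^N$. Since $E$ has discrepancy $-1$, $h_0$ is a unit along $E$. Let $h\in k(S)^*$ be its restriction. The residue of $\sigma$ is $\theta=h^{-1}(d\log\bar x)^N$. For a representative $L$ supported on $\Sigma$ we have $\frac1N\dv\theta+B=f^*L$. So for every divisorial valuation $u$ of $k(S)$,
\begin{equation}\label{disc}
A_u(\theta)=A_{S,B}(u)+u(f^*L),
\end{equation}
where $A_{S,B}$ is the log discrepancy.

For $\varphi\in k(X)^*$ of order $m$ along $E$, put $\ini\varphi=(\varphi/\pi^m)|_E\,z^m$, where $z$ is a variable. Let $G=\bigoplus G_m\subseteq k(S)[z]$ be spanned by the initial forms of elements of $\OO(U)$. Each $G_m$ is a finite module over $G_0=\OO(W\cap U)$. The ring $G$ need not be finitely generated. Its fraction field is $\K=k(S)(z)$, and we use the $p$-basis $(z,\bar x)$ to define $\tau$ on $\K$. By \eqref{orth}, $\tau^e(\ini\varphi)$ is either $0$ or $\ini(\tau^e\varphi)$.

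Choose $0\ne b_0\in\OO(U)$ such that $b_0(d\log y)^{-r}$ has no poles on $U$ for $0\le r<N$. Write $q-1=Nj+r$ with $0\le r<N$. As $\Delta\ge0$, the section
\[h_0^jb_0(d\log y)^{1-q}=\sigma^{-j}\,b_0(d\log y)^{-r}\]
has no poles on $U$. So $\tau^e(h_0^jb_0\OO(U))\subseteq\OO(U)$, and hence $\tau^e(h^j\ini(b_0)G)\subseteq G$.

Let $G_0'\subseteq k(S)$ be the coordinate ring of the preimage of $U$ in $C$. It is finite over $G_0$, so $b_1G_0'\subseteq G$ for some nonzero homogeneous $b_1\in G$. Put
\[b=b_1\ini(b_0),\qquad\psi_e(s)=\tau^e(h^jbs),\qquad R=k(C)\cdot G=\bigoplus R_m.\]
Then $\psi_e$ takes homogeneous elements to homogeneous elements, and it preserves $G_0'G$. By localization it preserves $R$, and also $\OO_{C,P}G$ for every $P\notin\Sigma$.

\textbf{Step 2:} \emph{The order function.}
We define $\ord_P$ on each $R_m$, for every $P\in C$. Let $t_P$ be a uniformizer at $P$. If $P\notin\Sigma$, let $\ord_P(s)$ be the largest $i$ with $s\in t_P^i\OO_{C,P}G_m$.

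Fix $\e>0$. If $P\in\Sigma$, choose a divisorial valuation $u_P$ of $k(S)$ which restricts to $\ord_P$ on $k(C)$ and has $A_{S,B}(u_P)<c_P+\e$. Put $\ord_P(\varphi z^m)=u_P(\varphi)$ and $a_P=A_{u_P}(\theta)$. By \eqref{disc},
\begin{equation}\label{a}
a:=\sum_{P\in\Sigma}a_P\le\deg L+\sum_{P\in\Sigma}c_P+|\Sigma|\e.
\end{equation}
By \eqref{norm} there is a constant $\Lambda_0$ such that, for all $e$ and all homogeneous $s$,
\begin{equation}\label{atP}
q\ord_P(\psi_es)\ge\ord_P(s)-qa_P-\Lambda_0\qquad(P\in\Sigma).
\end{equation}

For nonzero homogeneous $s$ define the finite sum
\[\wt(s)=\sum_{P\in C}\ord_P(s)+\kappa\ord_Q(s).\]
Then $\wt(ss')\ge\wt(s)+\wt(s')$, and $\wt(\alpha s)=\wt(s)+\kappa\ord_Q\alpha$ for $\alpha\in k(C)^*$. For $s\in R$ put
\[\chi(s)=\sup\Big\{\min_i\wt(s_i): s=\sum s_i,\ \text{each $s_i$ nonzero and homogeneous}\Big\},\]
with $\chi(0)=\infty$. This is an order function, and it equals $\kappa\ord_Q$ on $R_0=k(C)$.

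\textbf{Step 3:} \emph{$\hat\chi(s)<\infty$ for $s\ne0$.}
Choose an effective Cartier divisor $H_0\ge\dv\pi-E$ on $Y$ which does not contain $E$. If $\varphi\in\OO(U)$ has order $m$ along $E$, then $\varphi/\pi^m$ is a section of $\OO_Y(mH_0)$ over $U$. Take a normal projective model $S'\to S$ on which all the $u_P$ are divisors, and a smooth projective alteration $\tilde S\to S'$ \cite{dJ96}. Let $\tilde f:\tilde S\to C$ be the induced map, $H$ the pullback of $H_0$, $H_1$ an ample divisor, and $d=\dim\tilde S$.

Let $0\ne s=\varphi z^m\in R_m$ and $\Theta=\dv\varphi+mH$. The horizontal part $\Theta^h$ is effective, and $\Theta\ge\ord_P(s)\tilde f^*P$ near the fiber over any $P\notin\Sigma$.

For $P\in\Sigma$ write $\tilde f^*P=\sum e_iZ_i$, and let $n_ie_i$ be the coefficient of $Z_i$ in $\Theta$. We claim that $n_i-n_{i'}=O(m)$, uniformly in $s$, whenever $Z_i$ and $Z_{i'}$ lie in the same connected component of the fiber. For $d=1$ there is nothing to prove. For $d\ge2$ we have
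\[0\le\Theta^h\cdot Z_i\cdot H_1^{d-2}\le mH\cdot\tilde f^*P\cdot H_1^{d-2}.\]
Since $\Theta\sim mH$, it follows that $(\sum_ln_le_lZ_l)\cdot Z_i\cdot H_1^{d-2}=O(m)$ for all $i$. By Zariski's lemma, on each connected component the kernel of the matrix $(Z_l\cdot Z_i\cdot H_1^{d-2})$ is spanned by $(e_l)$. This proves the claim.

Since $S'$ is normal and its fiber over $P$ is connected, every connected component of $\tilde f^{-1}(P)$ maps onto that fiber. So it contains a divisor lying over $u_P$. Hence $n_i=\ord_P(s)+O(m)$ for all $i$. Intersecting $\Theta$ with $H_1^{d-1}$ now gives
\[\sum_{P\in C}\ord_P(s)\le\Lambda_1m,\]
with $\Lambda_1$ independent of $s$ and $m$. Also, looking at the coefficient of one component of $\tilde f^*Q$ shows that $\ord_Q(s^l)/l$ is bounded above for fixed $s$.

Finally let $s\in R$ have top homogeneous component $s_m\neq0$. Every decomposition of $s^l$ has a term of degree $ml$ whose order at $Q$ is at most $\ord_Q(s_m^l)$. So $\chi(s^l)\le\Lambda_1ml+\kappa\ord_Q(s_m^l)$, and $\hat\chi(s)<\infty$.

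\textbf{Step 4:} \emph{Inequalities \eqref{coarse} and \eqref{fine} hold.}
Fix $P_0\ne Q$. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $\V$ be a vector bundle on $C$, and $\Phi$ a $k(C)$-linear map from its generic fiber to some $R_m$. Suppose that $\ord_P\ge0$ on $\Phi(\V_P)$ for all $P$, and that $\V(-lP_0)$ is globally generated. Then $\chi(\Phi(v))\ge l+\kappa i$ for all $v\in t_Q^i\V_Q$.
\end{itemize}
Indeed, $v=\sum\alpha_rv_r$ with $\ord_Q\alpha_r\ge i$ and $v_r\in H^0(\V(-lP_0))$, and each nonzero $\Phi(v_r)$ has weight at least $l$.

By additivity of $\psi_e$, it suffices to prove the two inequalities for homogeneous $s\ne0$, with $\wt(s)$ in place of $\chi(s)$. Define $D=\sum d_PP$ by
\[d_P=\ord_P(s)\quad(P\notin\Sigma),\qquad d_P=\lfloor\ord_P(s)-qa_P-\Lambda_0\rfloor\quad(P\in\Sigma).\]
Then
\begin{equation}\label{degD}
\deg D+\kappa d_Q\ge\wt(s)-qa-|\Sigma|(\Lambda_0+1).
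\end{equation}

By Step 1 and \eqref{atP}, $(*)$ applies to $\V=F^e_*\OO_C(D)$ and $\alpha\mapsto\psi_e(\alpha s)$. We can take $l=\lfloor\deg D/q\rfloor-2g-1$, since then
\[H^1(\V(-lP_0-P))=H^1(\OO_C(D-qlP_0-qP))=0\qquad\text{for all }P.\]
The rational section $1$ lies in $t_Q^{\lfloor d_Q/q\rfloor}\V_Q$. Hence
\[\chi(\psi_es)\ge(\deg D+\kappa d_Q)/q-2g-2-\kappa.\]
Together with \eqref{degD}, this gives \eqref{coarse}.

For \eqref{fine} we use a logarithmic version of the canonical filtration of $F^{e*}F^e_*\OO_C(D)$ (cf.\ \cite{JRXY06}). Regard $k(C)\otimes_{k(C)^q}k(C)$ as a vector space through the second factor, and define the linear map
\[\Phi(\alpha\otimes\beta)=\beta\,\psi_e(\alpha s)^q.\]
Let $\mathcal P$ be the vector bundle with this generic fiber and the following stalks. At $P\notin\Sigma$ it agrees with $F^{e*}F^e_*\OO_C(D)$. At $P\in\Sigma$ it is spanned by the $\alpha\otimes\beta$ with $\ord_P(\alpha\beta)\ge-d_P$. By Step 1 and \eqref{atP}, $\ord_P\ge0$ on $\Phi(\mathcal P_P)$ for all $P$.

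Put $\xi_P=t_P\otimes1-1\otimes t_P$. A basis of $\mathcal P_P$ is given, for $0\le i<q$, by
\[(t_P^{-d_P}\otimes1)\,\xi_P^i\quad(P\notin\Sigma),\qquad(t_P^{-d_P}\otimes t_P^{-i})\,\xi_P^i\quad(P\in\Sigma).\]
So the powers of the diagonal ideal define subbundles $\mathcal P=\mathcal P^0\supseteq\dots\supseteq\mathcal P^q=0$ with
\[\mathcal P^i/\mathcal P^{i+1}\cong\OO_C\big(D+i(K_C+\Sigma)\big),\]
a line bundle of degree $\deg D+i\kappa$. Expand $t_Q^{d_Q}\otimes1=(1\otimes t_Q+\xi_Q)^{d_Q}$ by the binomial theorem, which is valid for negative $d_Q$ too since $\xi_Q$ is nilpotent. This gives
\[1\otimes1=\sum_{i<q}v_i,\qquad v_i\in t_Q^{d_Q-i}\,\mathcal P^i_Q.\]

Let $q'=p^{e'}$ and $l=q'(\deg D+i\kappa)-2g$. The bundle $(F^{e'*}\mathcal P^i)(-lP_0)$ is an iterated extension of line bundles of degree at least $2g$, so it is globally generated. Apply $(*)$ to $F^{e'*}\mathcal P^i$ and the map $v\otimes\beta\mapsto\beta\,\Phi(v)^{q'}$. We obtain
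\[\chi\big(\Phi(v_i)^{q'}\big)\ge l+\kappa q'(d_Q-i)=q'(\deg D+\kappa d_Q)-2g.\]
The bound does not depend on $i$, which is the reason for the coefficient $\kappa$ in the definition of $\wt$. Since $\psi_e(s)^{qq'}=\sum_i\Phi(v_i)^{q'}$, letting $e'\to\infty$ gives
\[\hat\chi(\psi_es)\ge(\deg D+\kappa d_Q)/q.\]
Together with \eqref{degD}, this gives \eqref{fine}.

\textbf{Step 5:} \emph{Conclusion for connected fibers.}
Let $w$ be the restriction to $k(S)$ of the valuation given by Proposition \ref{key}. The operator $\tau$ of $\K$ restricts to that of $k(S)$, so $A_w(\theta)\le a$. Applying $w\ge\chi$ to $\alpha$ and $\alpha^{-1}$ shows that $w=\kappa\ord_Q$ on $k(C)$.

Fix a rational function on $C$ whose only zero is $Q$. By Proposition \ref{approx} there is a divisorial valuation $u$ which is positive on this function and satisfies $A_u(\theta)<a+\e$ and $u(t_Q)>\kappa-\e$. Its center lies over $Q$. By \eqref{disc},
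\[a+\e>A_{S,B}(u)\ge c_Q\,u(t_Q)\ge c_Q(\kappa-\e).\]
Using \eqref{a} and letting $\e\to0$, we obtain \eqref{goal}.

Now cover $W$ by finitely many open sets $U$ as above. Let $\Sigma$ be any finite set of at least four points which contains every point not mapping to their intersection. For any $Q\in C$, apply \eqref{goal} to $\Sigma\setminus\{Q\}$, and add $c_Q$ to both sides if $Q\in\Sigma$. We get
\[\deg L+\sum_{P\in\Sigma}c_P\ge(2g-2+|\Sigma|)\,c_Q.\]
Taking the supremum over $Q$ and then enlarging $\Sigma$ proves \eqref{ineq}. Clearly $c\ge0$. We have $c_P\le1$ whenever the fiber over $P$ contains no component of $B$. So the convergence of the sum forces $c\le1$.

\textbf{Step 6:} \emph{Descent.}
Let $C$ again be the normalization of $W$, and use primes for the data of the Stein factorization $C'$. Let $C'\to C$ have degree $r$, inseparable degree $q_0$ and ramification indices $e_P$. Then $c_Q=\max_{P\mapsto Q}c'_P/e_P$. We have $e_P\ge q_0$, with equality for almost all $P$. Since $\sum(c'-c'_P)$ converges, $c=c'/q_0\le1$. The Hurwitz formula gives
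\[2g'-2\ge\frac r{q_0}(2g-2)+\sum_P\Big(\frac{e_P}{q_0}-1\Big).\]
Hence
\begin{align*}
r\deg L&\ge rc\,(2g-2)+\sum_Pe_P\Big(c-\frac{c'_P}{e_P}\Big)\\
&\ge r\Big(c\,(2g-2)+\sum_Q(c-c_Q)\Big).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{slice}
Let $H$ be an effective Cartier divisor through a point of $W$, and suppose that $(X,\Delta+\gamma H)$ is LC near that point, with $\gamma>0$. Then $c_Q\ge\gamma$ for every $Q$ over the point, by adjunction. In particular, if this holds with $\gamma=1$ at a single point, then $c=1$ and \eqref{ineq} takes the same form as in characteristic $0$.
\end{remark}

\begin{corollary}[Divisorial part and moduli part]\label{four}
Suppose $\dim X\le4$. Then $c$ is a positive rational number, $D_{\mathrm{div}}=\sum(c-c_Q)Q$ is an effective $\Q$-divisor, and
\[(K_X+\Delta)|_C\sim_\Q cK_C+D_{\mathrm{div}}+D_{\mathrm{mod}}\]
with $D_{\mathrm{mod}}$ nef. If $W$ is minimal, then $(C,\frac1cD_{\mathrm{div}})$ is KLT. If $\Delta=\Delta'+\Delta''$ with $\Delta',\Delta''\ge0$, and $\Delta''$ is $\Q$-Cartier and does not contain $W$, then $c$ and $D_{\mathrm{mod}}$ are the same for $\Delta$ and $\Delta'$.
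\end{corollary}

\begin{proof}
Since $\dim S\le3$, log resolutions exist \cite{CP08}. So each $c_Q$ is rational, and it is positive if $f^{-1}(Q)$ contains no LC center of $(S,B)$. This is the case for almost all $Q$, and for all $Q$ if $W$ is minimal.

Extend the ground field to $\overline{k(C)}$, and take a log resolution of $(S,B)$ together with the fiber over the tautological point of $C$. Spreading it out shows that $c_Q$ is constant for almost all $Q$. The constant is $c$, because the sum in \eqref{ineq} converges. Nefness is \eqref{ineq}. Finally, removing $\Delta''$ subtracts $\Delta''|_C$ from $L$ and adds its coefficients to the $c_Q$.
\end{proof}

\section{Adjunction Formula for $3$-folds}
In this section we bound the loss in dimension three. We use the following three results, which hold in every characteristic.
\begin{itemize}
\item An LC $3$-fold pair has a DLT modification \cite{Kol21}, building on \cite{HW22}. This is a projective birational morphism $\mu:Y\to X$ such that $(Y,\Delta_Y)$ is DLT and $K_Y+\Delta_Y=\mu^*(K_X+\Delta)$, where $\Delta_Y$ is the strict transform of $\Delta$ plus the reduced exceptional divisor.
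\item Let $\mu$ be a resolution of an excellent normal surface. If a divisor $D$ is $\mu$-numerically equivalent to the sum of the canonical divisor, a $\mu$-nef $\Q$-divisor and an exceptional $\Q$-divisor with coefficients in $[0,1)$, then $R^1\mu_*\OO(D)=0$ \cite[10.4]{Kol13}.
\item If $(S,B)$ is a projective LC surface pair and $K_S+B$ is nef, then $K_S+B$ is semi-ample \cite{Tan14}.
\end{itemize}

\begin{theorem}\label{three}
Let $(X,\Delta)$ be an LC $3$-fold pair in characteristic $p>0$. Let $W$ be a projective one-dimensional LC center with normalization $C$. Then there are a rational number $0\le\lambda\le\frac1p$ and a KLT pair $(C,\Delta_C)$ such that
\[(K_X+\Delta)|_C\sim_\Q(1-\lambda)(K_C+\Delta_C).\]
One can take $\lambda=0$ in each of the following cases:
\begin{enumerate}
\item $C$ has genus at most $1$.
\item Every component of $\Delta$ containing $W$ has coefficient greater than $\frac2p$, and either $p\ge5$ or $W\subseteq\Supp\Delta$. (The last inclusion holds if $X$ is KLT.)
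\end{enumerate}
\end{theorem}

\begin{proof}
A $\Q$-effective class on $C$ is trivial or ample, so it has an effective representative with arbitrarily small coefficients. It therefore suffices to show that $L-(1-\lambda)K_C$ is $\Q$-effective. Statement (1) then follows, because $-K_C$ is $\Q$-effective in that case.

Take a DLT modification $Y\to X$. If no exceptional divisor has center $W$, then $W$ is generically the transversal intersection of two components of $\lfloor\Delta\rfloor$. Applying divisorial adjunction twice shows that $L-K_C$ is $\Q$-effective.

Otherwise, by Lemma \ref{separable} below, we can choose an exceptional divisor $E$ with center $W$ whose normalization $S$ has Stein factorization $S\to C'\to C$ with $C'/C$ separable. The different $B$ is effective and $(S,B)$ is LC. The ramification divisor of $C'/C$ is effective, and $\Q$-effectivity descends by pushforward. So we may replace $C$ by $C'$.

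Pass to the minimal resolution of $S$, on which the crepant boundary is still effective. The general fiber of $f:S\to C$ has arithmetic genus $0$ or $1$. There are three cases.

\textbf{Case I:} \emph{The general fiber is $\PP^1$.}
After contracting curves in fibers and pushing forward $B$, we may assume that $S$ is a $\PP^1$-bundle. Choose a finite cover $\pi:\tilde C\to C$ such that, on $\tilde S=S\times_C\tilde C$, the horizontal part of $B$ pulls back to $\sum\beta_i\Sigma_i$ with distinct sections $\Sigma_i$. Then $\sum\beta_i=2$. Define classes $N_i$ on $\tilde C$ by $\Sigma_i+\frac12K_{\tilde S/\tilde C}\sim_\Q\tilde f^*N_i$. Adjunction to $\Sigma_i$ gives
\[\Sigma_l|_{\Sigma_i}\sim_\Q N_i+N_l\qquad\text{for all }i,l.\]
So $N_i+N_l$ is $\Q$-effective for $i\ne l$. The class $\pi^*(L-K_C)-\sum\beta_iN_i$ comes from the vertical part of $B$, so it is also $\Q$-effective.

Suppose that all $\beta_i\le1$. Then $(\beta_i)$ is a rational convex combination of vectors having two entries $1$ and the others $0$. Hence $\sum\beta_iN_i$ is $\Q$-effective, and $\lambda=0$ works.

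Otherwise exactly one coefficient, say $\beta_0$, exceeds $1$. Let $\Gamma$ be the component of $B$ under $\Sigma_0$, and $b\le1$ its coefficient. By uniqueness $\Gamma\to C$ is purely inseparable, say of degree $q$. So $\Gamma$ pulls back to $q\Sigma_0$, $\beta_0=bq$, and $q\ge p$.

The divisor $K_S+\Gamma$ pulls back on $\Sigma_0$ to $\pi^*K_C+2(q-1)N_0$. The canonical divisor of the normalization of $\Gamma$ pulls back to $\frac1q\pi^*K_C$. By adjunction the difference is $\Q$-effective, and hence so is $2N_0+\frac1q\pi^*K_C$. Now
\[\sum\beta_iN_i=\sum_{i\ne0}\beta_i(N_0+N_i)+(\beta_0-1)\,2N_0.\]
So we can take $\lambda=(\beta_0-1)/q\le1/p$.

\textbf{Case II:} \emph{The general fiber is a smooth curve of genus $1$.}
Make a finite base change $\tilde C\to C$ after which there is a section. Let $\tilde S$ be the minimal resolution of the normalization of $S\times_C\tilde C$. The pullback of $K_{S/C}$ is $K_{\tilde S/\tilde C}$ plus an effective divisor. The discriminant of the minimal Weierstrass model shows that $K_{\tilde S/\tilde C}$ is $\Q$-effective. Since $B\ge0$, $\lambda=0$ works.

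\textbf{Case III:} \emph{$f$ is quasi-elliptic.}
Then $p\le3$, $B$ is vertical, and the general fiber has an ordinary cusp. Hence $c=\frac56$, and Theorem \ref{main} gives $\deg L\ge\frac56(2g-2)$. If $g\ge2$, then $L-(1-\frac1p)K_C$ has positive degree. If $g=0$, then $L-K_C$ has positive degree. If $g=1$, then $K_S+B$ is nef, hence semi-ample, and $L-K_C\sim_\Q L$ is $\Q$-effective.

It remains to prove (2). By the formula for the different (see \cite[Section 3.3]{Kol13}), a horizontal coefficient of $B$ is either $1$ or of the form
\[1-\frac1m+\sum\frac{n_id_i}m.\]
Here $m$ and the $n_i$ are positive integers, and the $d_i$ are the coefficients of the other components of $\Delta_Y$ containing the curve in question. Each $d_i$ equals $1$ or exceeds $\frac2p$.

If $p\ge5$, every nonzero horizontal coefficient therefore exceeds $\frac2p$. The curve $\Gamma$ of Case I has $b\le\frac2q$, so it cannot occur. Case III does not occur either.

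Suppose $p=3$ and $W\subseteq\Supp\Delta$. The fiber of $Y$ over the generic point of $W$ is connected and meets the strict transform of $\Delta$. So $E$ meets another component of $\Delta_Y$ in that fiber, and $B$ has a horizontal coefficient greater than $\frac23$. This excludes Case III. The curve $\Gamma$ would be a different component, with $b\ge\frac12$, and then $\sum\beta_i>\frac23+\frac32>2$, which is impossible. For $p=2$ the hypothesis of (2) is never satisfied.
\end{proof}

\begin{lemma}\label{separable}
In the setting of Theorem \ref{three}, suppose that the DLT modification has exceptional divisors with center $W$. Then for one of them, $E$, the algebraic closure of $k(W)$ in $k(E)$ is separable over $k(W)$.
\end{lemma}

\begin{proof}
Localize $X$ at the generic point of $W$. Let $\mu:Y'\to X$ be a log resolution of this surface which dominates $Y$ and extracts no further divisor of discrepancy $-1$. Write
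\[K_{Y'}+Z+\Theta+\mu_*^{-1}\Delta=\mu^*(K_X+\Delta),\]
where $Z$ is the sum of the exceptional curves of discrepancy $-1$, and $\Theta$ is supported on the other exceptional curves. The divisor $P=-\lfloor\Theta\rfloor$ is effective and exceptional, and
\[P-Z\equiv_\mu K_{Y'}+\{\Theta\}+\mu_*^{-1}\Delta.\]
Hence $R^1\mu_*\OO_{Y'}(P-Z)=0$, and $\OO_X=\mu_*\OO_{Y'}(P)$ surjects onto $H^0(\OO_Z(P))\supseteq H^0(\OO_Z)$. Therefore $H^0(\OO_Z)=k(W)$.

Choose $t\in k(W)\setminus k(W)^p$. Since $W$ is a curve over a perfect field, every finite extension of $k(W)$ which is not separable contains $t^{1/p}$. If the lemma failed, $t$ would have a $p$-th root on every component of $Z$. These roots agree at the nodes of $Z$, by uniqueness of $p$-th roots. They would glue to an element of $H^0(\OO_Z)=k(W)$, a contradiction.
\end{proof}

\begin{remark}
In case (2) we also recover the splitting in \cite{DH16}. Let $W$ be minimal and $\Delta=\Delta'+\Delta''$ as in Corollary \ref{four}. Then $M=(K_X+\Delta')|_C-K_C$ is $\Q$-effective and depends only on $(X,\Delta')$, and $L\sim_\Q K_C+\Delta''|_C+M$. The coefficient of $Q$ in $\Delta''|_C$ is $c_Q(\Delta')-c_Q(\Delta)<1$.
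\end{remark}

\section{Sharpness of the Adjunction Formula}
In this section we show that our bounds are attained. We use cones over the ruled surfaces of Tango and Raynaud \cite{Ray78,Muk13}. Fiber products of Tango--Raynaud surfaces were used for a different purpose in \cite{CEKZ20}.

\begin{theorem}\label{examples}
Let $q$ be a power of $p$ and $1\le m<q$. There are a smooth variety $X$ of dimension $2m+1$, an LC pair $(X,\Delta)$ with all coefficients equal to $\frac2q$, and a minimal LC center $W$ which is a smooth projective curve of genus at least $2$, such that
\[(K_X+\Delta)|_W\sim_\Q\Big(1-\frac mq\Big)K_W\qquad\text{and}\qquad c_Q=1-\frac mq\ \text{ for all }Q.\]
\end{theorem}

\begin{proof}
Let $n=2q$, and let $C$ be the smooth projective plane curve $y^n-y=x^{n-1}$. The function $t_0=x$ is \'etale on the affine part $U_0$. At the unique point $\infty$ at infinity put $u=y/x$ and $s=1/x$. Then $u^n-us^{n-1}=s$. So $u$ is a uniformizer, $s$ has order $n$, and
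\[t_0=u^{-n}+s^{n-2}u^{1-n}=\beta^q+\alpha^qt_1,\qquad\beta=u^{-2},\quad\alpha=u^{2(n-3)},\]
where $t_1$ is a uniformizer at $\infty$. In particular $K_C=\dv(dt_0)=n(n-3)\infty$.

Let $U_1$ be a small neighborhood of $\infty$. Glue $U_0\times\PP^1$ and $U_1\times\PP^1$ by $\zeta_0=\alpha\zeta_1+\beta$. We get a $\PP^1$-bundle $f:S\to C$ with a section $\Sigma=\{\zeta_i=\infty\}$ and a curve $\Gamma=\{\zeta_i^q=t_i\}$. The divisors of $d\zeta_0\wedge dt_0$ and $\zeta_0^q-t_0$ give
\[K_S\sim_\Q-2\Sigma+\big(1+\tfrac1q\big)f^*K_C,\qquad\Gamma\sim q\Sigma-f^*K_C.\]
Hence
\begin{equation}\label{tango}
K_{S/C}+\tfrac2q\Gamma\sim_\Q-\tfrac1qf^*K_C.
\end{equation}

Write $S$ as the bundle of lines in a rank two vector bundle $\mathcal E$. Let $X$ be the total space of $\mathcal E^{\oplus m}$ and $W$ its zero section. Let $D_i\subseteq X$ be the preimage of the cone over $\Gamma$ under the $i$-th projection, and put $\Delta=\frac2q\sum D_i$.

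Blowing up the zero section in each factor gives $Y\to X$. The variety $Y$ is the total space of a sum of $m$ line bundles on $S^{(m)}=S\times_C\dots\times_CS$. The crepant boundary on $Y$ is $\sum E_i+\frac2q\sum\Gamma_i$. Here $E_i=\{z_i=0\}$ for fiber coordinates $z_i$, and $\Gamma_i$ is the pullback of $\Gamma$ from the $i$-th factor.

Let $\Gamma_0$ be the fiber of $Y$ over a point $Q\in C$. Put $b_0=1-\frac mq$, and $b_i=\frac2q$ for $i\ge1$. We claim that $(Y,\sum E_i+\sum_{i\ge0}b_i\Gamma_i)$ is LC at every closed point of $\Gamma_0$. Discard the $\Gamma_i$ which miss the point. For the remaining ones,
\[b_i\ge\tfrac1q,\qquad\sum\big(b_i-\tfrac1q\big)\le1-\tfrac1q.\]
After translating the coordinates by constants, we have $\Gamma_i=\{\xi_i^q=t\}$. Here $t$ is a uniformizer at $Q$, $\xi_0=0$, and for $i\ge1$, $\xi_i$ is a coordinate on the $i$-th $\PP^1$.

Let $v$ be a divisorial valuation whose center contains the point. Put $\gamma_i=v(\Gamma_i)$, and let $\gamma_l$ be the largest of these numbers. Then $v(\xi_i-\xi_l)\ge\gamma_i/q$. The functions $z_1,\dots,z_m$, $\xi_l^q-t$ and $\xi_i-\xi_l$ ($i\ne l$) have independent differentials, so they define a normal crossing divisor. Therefore
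\[A_Y(v)-\sum v(E_i)\ \ge\ \gamma_l+\sum_{i\ne l}\frac{\gamma_i}q\ =\ \Big(1-\frac1q\Big)\gamma_l+\sum_i\frac{\gamma_i}q\ \ge\ \sum_ib_i\gamma_i,\]
which proves the claim.

As $Q$ is arbitrary and $b_0>0$, the pair $(X,\Delta)$ is LC and has no LC center contained in a fiber over $C$. The stratum $\bigcap E_i=S^{(m)}$ maps onto $W$, so $W$ is a minimal LC center. Adjunction to this stratum and \eqref{tango} give $(K_X+\Delta)|_W\sim_\Q(1-\frac mq)K_W$. By the claim and Remark \ref{slice}, $c_Q\ge1-\frac mq$ for all $Q$. By Theorem \ref{main}, $c\le1-\frac mq$. So $c_Q=1-\frac mq$ for all $Q$.
\end{proof}

\end{document}
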